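# Step lengths of the nearest-target walk in a narrow strip: a cascade of exponential laws and no Lévy exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the step-length distribution of the deterministic walk that moves to the nearest unvisited point of a Poisson field in a narrow strip. Simulations have suggested one exponential law for narrow strips and a power law at intermediate widths. We prove that below a fixed width the distribution is an infinite cascade of exponential laws, whose scales satisfy $\ln s_{k+1}\sim(\ln s_k)^2/(2\ln 2)$. The tail oscillates forever between order $1/r$ and $\exp[-(1+o(1))(\ln r)^2/(2\ln2)]$, so no Lévy exponent exists. The result follows from a finite-size criterion that can be posed at any width.

## I. Introduction

Broad distributions of step lengths are often modelled by Lévy laws, $P(\ell)\sim\ell^{-\mu}$, notably in anomalous diffusion and foraging [1,2]. When such a law is fitted to a deterministic walk, one may ask (a) whether a limiting distribution exists, (b) whether the fitted exponent describes its tail, and (c) what produces the long steps.

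A basic example is the walk that always goes to the closest unvisited target [3,4]. Santos *et al.* [5] simulated it in a strip. They found an exponential law for narrow strips and power laws with $2<\mu<3$ at intermediate widths, and attributed the long steps to targets left behind. Boyer [6] then observed logarithmic oscillations and rare, very large excursions, including in narrower strips.

The rigorous literature on this "greedy walk" [7] has mostly asked whether every target is visited. Rolla, Sidoravicius and Tournier [8] proved this for a one-dimensional analogue with double targets, and pointed to a multiscale structure that their method does not analyze. Gabrysch [9] treated two parallel lines. For step lengths, the classical packing argument for the nearest-neighbor heuristic [10,11] bounds the frequency of steps longer than $r$ by $O(1/r)$. We know of no published determination of the distribution in a strip.

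Here we answer (a)–(c) for all sufficiently narrow strips, with the Euclidean distance and no simplification of the dynamics. The doubling condition in Lemma 1(a) is the strip version of a criterion in [8], and empty intervals are used to force visits as in [9]. The use of good and bad blocks at growing scales is standard; see, e.g., [12].

Section II defines the model and Sec. III states the results. Section IV explains the mechanism and gives the proofs. Section V concludes.

## II. The model

The targets form a Poisson process of density $\rho$ in $\mathbb R\times[0,L]$. The walker starts at a fixed point and obeys two rules:

- It moves to the nearest available target.
- A visited target is no longer available.

We take $L$ as the unit of length. The only parameter is $\lambda=\rho L^2$, the number of targets per unit length. In the narrow limit it equals the parameter $L/\ell_0$ of [5].

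If $\ell_1,\ell_2,\dots$ are the step lengths, put
$$F_n(r)=\frac1n\,\#\{i\le n:\ell_i>r\}.$$
A Lévy exponent $\mu$ corresponds to a limiting tail $r^{1-\mu+o(1)}$.

## III. Results

Write $\kappa=1/(2\ln2)$. Constants $C$, and those implied by $O(\cdot)$, are absolute.

**Theorem.** *There is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$. For each $r$, $F_n(r)$ converges almost surely to a nonrandom limit $F(r)$. There are scales $s_k\to\infty$ and thresholds $r_k$, with $s_0=(1+O(\lambda))/\lambda$, $r_0=300$ and*
$$\ln s_{k+1}=\kappa(\ln s_k)^2+O\big((\ln s_k)^{1.6}\big),\qquad \ln r_{k+1}=\ln s_k+O\big((\ln s_k)^{0.9}\big),\tag1$$
*such that for every $k\ge0$*
$$\big|\lambda s_kF(r)-e^{-r/s_k}\big|\le s_k^{-1/2}\qquad\text{for all }r\ge r_k.\tag2$$

*Apart from the values of $s_0$ and $r_0$, the same conclusions hold for any $\lambda$ at which a level, as defined in Sec. IV B, exists. The set of such $\lambda$ is open.*

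The case $k=0$ is the exponential law seen in [5]. After it comes a plateau of height $1/(\lambda s_1)$, then an exponential cutoff at $s_1$, then a much lower plateau, and so on.

**Corollary.** *Under the same hypotheses,*
$$\limsup_{r\to\infty}\lambda rF(r)=\frac1e,\qquad \liminf_{r\to\infty}\frac{\ln F(r)}{(\ln r)^2}=-\frac1{2\ln2}.$$
*The effective exponent $1-\ln F(r)/\ln r$ has every value in $[2,\infty]$ as a limit point. In particular, no Lévy exponent exists.*

*Proof.* On $[r_k,r_{k+1}]$, Eqs. (1) and (2) give $\lambda rF(r)=(r/s_k)e^{-r/s_k}+o(1)$. This proves the first identity.

For $s_k\le r\le s_{k+1}$ we have $F(r)\ge F(s_{k+1})\sim1/(e\lambda s_{k+1})$, while $F(r_{k+1})\sim1/(\lambda s_{k+1})$. With (1), these give the second identity and the limit point $\infty$. Along $r=s_k^{1/\alpha}$, $\alpha\ge1$, the effective exponent tends to $1+\alpha$. ∎

## IV. Discussion

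The mechanism is informally as follows. Suppose the walker sweeps in one direction through small clusters of targets with mean spacing $s$. To leave a target far behind, it needs successive clusters whose distances from that target at most double, up to distance $s$. This has probability roughly $\prod_{2^n<s}(2^n/s)\approx e^{-\kappa(\ln s)^2}$. The targets left behind form a sparser, nearly Poisson set, which is swept in the opposite direction. We now make this repetition precise.

### A. Deterministic facts

Below, "distance" means horizontal distance, except for step lengths. The abscissa of $z$ is $x_z$, and $d=\pm$ denotes a direction, $+$ being right. We discard the null event of equal abscissas or tied distances among targets. The nearest-target rule implies:

**(G)** While $c$ is unvisited, a step from $z$ has length at most $|x_z-x_c|+1$. Hence a step that passes over $c$ lands within distance 1 of it.

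Given an interval $I$, an *$I$-history* is the complete walk on any finite set that coincides with the targets over $I$, started to the left of $I$. A statement holds *surely on $I$* if it holds in every $I$-history. Such an event depends only on the targets over $I$. Its complement is a projection of a Borel set, so it is measurable for the completed law.

Two local patterns will separate left from right.

- A *gate* is a target with no other target within distance 1 on its right. By (G), a walker coming from the left visits it before anything to its right.
- A target $v$ is a *valve* if, for some $y$, there are exactly three targets $g,v,u$ over $[y-2,y+1.7]$, lying in the discs of radius $0.01$ around $(y,0)$, $(y+1.5,1)$ and $(y+1.6,0)$ respectively.

In the second pattern $g$ is a gate, and from $g$ the walker goes to $u$. By (G), it cannot then return to the left of $v$ before visiting $v$. Its motion in the meantime does not depend on anything to the left of $g$.

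Fix a target $a$ and a direction $d$. The walker *escapes from $a$ to distance $D$* if, at some time before $a$ is visited, it is at distance at least $D$ on the $d$ side and all targets between it and $a$ have been visited. An *edge* of $a$ is a target on the $d$ side that is visited before $a$ and after all targets between it and $a$.

**Lemma 1.** *Measure distances from $a$, on its $d$ side.*

*(a) The first edge, if there is one, is the target adjacent to $a$. Consecutive edges at distances $D<D'$ satisfy $D'\le2D+1$.*

*(b) If the walker escapes to $D>1$, every target at distance less than $2D-1$ is visited before $a$.*

*(c) Suppose it escapes to $D>R+1$ and did not start at a distance in $[D,D_1)$. Suppose also that each target at a distance in $[D,D_1)$ has, when visited, an unvisited target within $R$ on its $d$ side. Then it escapes to $D_1$.*

*Proof.* (a) The first claim follows from the definition. When an edge is visited, the next edge, if any, is the closest unvisited target beyond it. If $D'>2D+1$, the next step must go to $a$ or behind $a$. By (G), $a$ is then visited before the next edge, a contradiction.

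(b) After the escape, consider the first step that lands at or behind $a$. It starts at a distance $D_2\ge D$ and has length at least $D_2$. By (G), every unvisited target on the $d$ side is then at distance at least $2D_2-1$.

(c) By (b), the next unvisited target is visited before $a$, so it is an edge. Iterate. ∎

Fix a margin $h>1$. The *front* of an interval is its $d$ end, and the *rear* is its other end. An interval $I$ is a *$d$-ramp* if, surely on $I$, the walker escapes in direction $d$ from a target within $h$ of the rear to within $h$ of the front, or farther.

The ramp is *marked* if this target can be fixed independently of the history and is a gate (for $d=-$) or a valve (for $d=+$), with its pattern inside $I$. Increasing $h$ preserves these properties.

**Lemma 2.** *Attach a $(-d)$-ramp of length $w'$ to the front of a $d$-ramp of length $w$. If $5h\le w'\le w-4h$, the union is a $d$-ramp. It is marked if the original $d$-ramp is marked.*

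*Proof.* Write the argument for $d=+$, with the junction at $m$. Let $a$ and $a'$ be the targets escaped from, near the left and right ends.

Lemma 1(b), applied to $a$, shows that $a'$ is visited before $a$. Applied to $a'$, it shows that all targets over $[m-h,x_{a'})$ are visited before $a'$.

The escape from $a$ reaches a point at or beyond $m-h$. If this point is at or beyond $a'$, we are done. Otherwise it is visited before $a'$, and so are all targets between $a$ and it. Thus $a'$ is an edge of $a$. ∎

### B. Levels

A *level* consists of a direction $d$, an integer $b\ge1$, and a rule that declares some sites of $b\mathbb Z$ to be *stations* and some stations to be *sound*. The rule commutes with shifts by $b$. Put
$$T=30b,\qquad h=20T,\qquad \mathbb P(\text{a given site is a sound station})=b/s,\qquad \sigma=\ln s.$$
A target is *calm* if there is no station within $T$ of it. A site is *bad* if it is a station that is unsound or has another station within $10^4T$.

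We require the following, where $s_*$ is an absolute constant, large enough for all estimates below.

- **(L1)** $s\ge s_*$, $s\ge1/\lambda$ and $T\le e^{\sigma^{0.55}}$. If $d=+$, also $\lambda T\ge\sigma^3$.
- **(L2)** The status of a site depends only on the targets within $10T$ of it. A site is bad with probability at most $s^{-1.9}$.
- **(L3)** Surely on the interval of radius $11T$ around a calm target, that target has, when visited, an unvisited target within $T$ on its $d$ side.
- **(L4)** Surely on the interval of radius $10T$ around a sound station $\xi$, the walker escapes in direction $d$ from a target within $T$ of $\xi$ to the abscissa $\xi+3Td$.
- **(L5)** For some length in $[50h,100h]$, a given interval is a marked $d$-ramp with probability at least $s^{-1}e^{-\sigma^{0.85}}$. For some length in the same range, a given interval is a marked $(-d)$-ramp with probability at least $e^{-\sigma^{1.6}}$.

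All these conditions concern bounded windows. We record three consequences.

First, a site is a station with probability at most $2b/s$, and for all $t$
$$\big|\mathbb P(\text{no station in a given interval of length }t)-e^{-t/s}\big|\le s^{-0.8}.\tag3$$
To see this, use Theorem 1 of [13]. Let $W=\sum X_i$ be a sum of indicators, each $X_i$ being independent of the family indexed outside a set $N_i\ni i$. Then
$$|\mathbb P(W=0)-e^{-\mathbb EW}|\le\sum_i\sum_{j\in N_i}\mathbb EX_i\,\mathbb EX_j+\sum_i\sum_{j\in N_i\setminus\{i\}}\mathbb E X_iX_j .$$
Take neighborhoods of radius $20T$. For $t\le s\sigma$, both the right side and $|\mathbb EW-t/s|$ are $O(\sigma s^{-0.9})$. Larger $t$ follow by monotonicity.

Second, by (L3):

**(R)** A $d$-ramp of length at least $50h$ has a station within $h+T$ of its rear.

Third, consider the edges of a target $a$ in direction $-d$. If $d=-$, the first edge is within distance 1, by (G), since the walker starts on the left. If $d=+$, assume that $a$ has a neighbor within $T$ on its left. An edge farther than $T$ from $a$ cannot be calm, so Lemma 1(a) gives:

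**(E)** If $a$ has an edge beyond distance $D\ge T$ in direction $-d$, there is a station on that side at a distance in $(D-T,\,2D+T+1]$.

**Proposition 1.** *A level exists for all sufficiently small $\lambda$.*

*Proof.* Take $d=-$ and $b=1$. Call $\xi$ a station if there is a target over $[\xi,\xi+1)$. Call it sound if this is the only target within $10T$ of $\xi$. Then $s=e^{600\lambda}/\lambda$, and a site is bad with probability $O(\lambda^2)$. This gives (L1) and (L2).

There are no calm targets, so (L3) is vacuous. The target at a sound station is a gate. By (G), the walker's position just before visiting it gives the escape in (L4).

For (L5), take an interval of length $50h$. It is a marked $(-)$-ramp if it contains a single target, at a distance between 2 and 3 from its right end. This has probability at least $\lambda/2$.

It is a marked $(+)$-ramp if it contains just a valve pattern at its left end, continued by a row of targets in the discs of radius $0.01$ around $(y+1.6+i/2,0)$, $i=1,2,\dots$. The walker follows the row and leaves the valve behind. This has probability at least $\lambda^C$. ∎

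### C. From one level to the next

**Proposition 2.** *Given a level, there is another with*
$$d'=-d,\qquad b'=\Lambda:=b\big\lceil se^{\sigma^{0.9}}/b\big\rceil,\qquad \ln s'=\kappa\sigma^2+O(\sigma^{1.6}).$$

The proof has five steps. Primes refer to the new level, so $T'=30\Lambda$. Ramps have the old margin $h$.

**Step 1: seals.** Let $w_*=2s+10T$. A *seal* is the gate or valve of a marked $d$-ramp of length $w_*$ whose rear is a site. When a seal is visited, there is no unvisited target within $s$ on its $d$ side.

For a site $y$, let $A_y$ be the following event:

- the interval of length $w$ from (L5), with rear $y$, is a marked $d$-ramp;
- there is no station on the $d$ side of $y$ at a distance in $[2h,2s]$.

By (R) and (L2), the ramp occurs together with a station at a distance in $[2h,w+10T]$ with probability $O(s^{-1.9})$. More distant stations are independent of the ramp. Hence (3) gives
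$$\mathbb P(A_y)\ge \tfrac1{10}\,s^{-1}e^{-\sigma^{0.85}}.\tag4$$
On $A_y$, (L3) and Lemma 1(c) extend the ramp to length $w_*$.

By (R), the events $A_y$ are disjoint for sites spaced $4h$ apart in an interval of length $s$. Summing (4), an interval of length $4s$ contains a seal, with its whole ramp, with probability at least $e^{-2\sigma^{0.85}}$. By independence, an interval of length $\Lambda$ fails to contain one with probability at most $e^{-\sigma^3}$.

**Step 2: flawed blocks.** Put $J=\lfloor\log_2(s/T)\rfloor-8$. A *chain* at a site $x$ is a sequence of stations $\xi_1,\dots,\xi_J$, pairwise more than $20T$ apart, with $|\xi_n-x|\le2^{n+5}T$. By independence and a union bound, a chain at $x$ exists with probability at most
$$\prod_{n=1}^J\frac{2^{n+8}T}{s}\le2^{-J(J-1)/2}.$$

Call the block $B_j=[j\Lambda,(j+1)\Lambda)$ *flawed* if any of the following holds:

- it contains no seal with its whole ramp;
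- there is a chain at one of its sites;
- $d=+$ and one of its targets has no neighbor within $T$ on the left.

The last event has probability at most $\lambda\Lambda e^{-\lambda T}\le e^{-\sigma^3/2}$. Therefore
$$p:=\mathbb P(B_j\text{ is flawed})\le\exp\big[-\kappa\sigma^2+O(\sigma^{1.55})\big].\tag5$$
Whether a block is flawed depends only on it and its two neighbors. In each unflawed block we select the leftmost seal.

The key property is the following. It holds in every history on an interval containing the blocks concerned and their neighbors.

**(K)** When a seal $f$ is visited, let $a$ be the closest unvisited target on its $d$ side. Then the block of $a$ is flawed.

Indeed, $f$ is an edge of $a$ in direction $-d$, at distance at least $s$. If the block of $a$ is not flawed, (E) applies. Use it first with $D=T$, and then repeatedly with $D=u_n+22T$, where $u_n$ is the distance of the station last found. We obtain
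$$u_1\le3T+1,\qquad u_n+21T<u_{n+1}\le2u_n+46T.$$
Thus $u_n\le25\cdot2^nT$, and the first $J$ stations form a chain at the site $b\lfloor x_a/b\rfloor$. This is a contradiction.

In particular:

**(K′)** If $B_i$ and $B_{i+d'}$ are unflawed, every target of $B_i$ is visited before the seal of $B_{i+d'}$.

**Step 3: the new stations.** Call $j$ a *candidate* if $B_j$ is flawed and the only flawed blocks with indices in $[j-100,j+100]$ have indices in $\{j,j+1,j+2\}$.

Let $f_L$ and $f_R$ be the seals of $B_{j-10}$ and $B_{j+12}$. The one on the $d'$ side is the *exit seal*. The candidate is *positive* if, when the exit seal is visited, the other seal or some target between them is still unvisited.

This outcome is the same in all histories on $B_{j-101}\cup\dots\cup B_{j+101}$, as we now check.

- Let $d=-$, so the seals are gates. When $f_L$ is visited, everything to its right is untouched. By (K), nothing is available within $80\Lambda$ on its left. By (G), the walker stays between the seals until it visits $f_R$, so its path is determined by the targets there.
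- Let $d=+$, so the seals are valves. After the walker enters the pattern of $f_L$, its path is determined until it visits $f_L$ or enters the pattern of $f_R$. In the first case the candidate is positive. In the second, the walker remains to the right of $f_R$ until it visits $f_R$. At that time (K) leaves nothing available within $80\Lambda$ on the right. The walker then stays between the seals until it visits $f_L$, and its path is again determined.

Declare $j\Lambda$ a sound station if $j$ is a positive candidate. Declare it an unsound station if $B_j$ is flawed and none of $j-2,j-1,j$ is a candidate. Its status depends only on the targets within $10T'$.

An unsound station requires two flawed blocks whose indices differ by at least 3 and lie within 102 of $j$. To see this, consider the first flawed block among $B_{j-2},B_{j-1},B_j$, which is not a candidate. Two sound stations also involve flawed blocks at least three indices apart. Such blocks are independent, so
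$$\mathbb P(j\Lambda\text{ is bad at the new level})\le Cp^2.\tag6$$

To prove (L3′), let $z\in B_i$ be calm at the new level. If $B_i$ and $B_{i+d'}$ are unflawed, (K′) supplies the required unvisited target. Otherwise one of them is flawed, and its site is not a station. So there is a candidate within $4\Lambda$ of $z$, and this candidate is not positive. Then $z$ is visited before its exit seal, which lies within $T'$ on the $d'$ side.

To prove (L4′), take a positive candidate $j$. When the exit seal is visited, let $a$ be the closest unvisited target on its $d$ side. By (K), $a\in B_j\cup B_{j+1}\cup B_{j+2}$. The exit seal is an edge of $a$ at distance at least $9\Lambda$. By (K′) and Lemma 1(c) with $R=2\Lambda$, the escape continues to $j\Lambda+3T'd'$.

**Step 4: a matching lower bound.** We claim that for every $t\in[200h,s^{1.4}]$ there is a length in $[t/2,t]$ for which a given interval is a marked $d'$-ramp with probability at least
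$$p_0=\exp\big[-\kappa\sigma^2-C\sigma^{1.6}\big].\tag7$$

Start with the marked $(-d)$-ramp of (L5), at probability cost $e^{-\sigma^{1.6}}$. We lengthen it by attaching pieces.

Let $m$ be its current front. Apply the old station rule on the lattice $m+b\mathbb Z$. Let $N\ge10T$ be the distance from $m$ to the first station at least $10T$ ahead in direction $d'$. The next piece is the adjacent interval of length $X=N+10T$. Its length and the soundness of this station are determined by the targets over the piece itself. Successive pieces are therefore independent and identically distributed.

Call a piece *good* if its station is sound and $X\ge5h$. A good piece is a $d$-ramp: by (L4), (L3) and Lemma 1(c), the escape from its station continues to within $11T$ of $m$. Lemma 2 lets us attach it whenever $X\le w-4h$, where $w$ is the current length.

For any lattice value $x\in[5h,s/10]$, (L2) gives
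$$\mathbb P(X=x,\text{ good})\ge\frac bs\Big(1-\frac{2x}{s}\Big)-s^{-1.9}\ge\frac b{2s}.\tag8$$
We proceed in three stages.

1. While $w\le s/10$, put $\eta=1/\sigma$ and $w_1=w-4h$. Require a good piece with $(1-\eta)w_1-2b\le X\le w_1$. By (8), this has probability at least $\eta w_1/(2s)$. Each attachment multiplies $w-6h$ by at least $2-\eta$. The whole stage has probability at least
$$\prod_{0\le n\le\sigma/\ln(2-\eta)}\frac{\eta(2-\eta)^n}{2s}=\exp\big[-\kappa\sigma^2+O(\sigma\ln\sigma)\big].$$
2. While $w<2s\sigma$, require good pieces with $s/40\le X\le s/20$. At most $80\sigma$ are needed, and each has probability at least $1/100$.
3. Attach $\lceil\sqrt s\,\rceil$ more pieces. By (3) and (L2), each is good with $X\le s\sigma$ except with probability $s^{-0.7}$. Each also has $X\ge s/10$ with probability at least $0.8$. With probability at least $1/2$, all can be attached and the total length exceeds $s^{1.4}$.

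No attachment more than doubles the length, so some intermediate length lies in $[t/2,t]$. There are at most $s^2$ possible values of this length. One of them satisfies (7).

**Step 5: closing the induction.** Apply (7) with $t=100h'$. Property (R) holds at the new level, because it uses only (L3′). Hence the ramp forces a new station at one of a bounded number of sites.

Let $q=\Lambda/s'$ be the probability of a sound new station. By (6),
$$p_0/C\le q+Cp^2,\qquad q\le p.$$
Since $p^2\ll p_0$, Eqs. (5) and (7) give
$$\sigma'=\kappa\sigma^2+O(\sigma^{1.6}).$$
Condition (L1′) follows, and (6) gives (L2′). The first half of (L5′) follows from (7), because $(\sigma')^{0.85}$ has order $\sigma^{1.7}$.

For the second half, start with a marked $d$-ramp of length $w_*$. By (4) it has probability at least $s^{-2}$. While its length $w$ is less than $50h'$, attach a $d'$-ramp supplied by (7), of length in $[w/4,w/2]$.

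After $O(\sigma)$ attachments the length lies in $[50h',75h']$. The intervals are disjoint, so the probability is at least $e^{-C\sigma^3}\ge e^{-(\sigma')^{1.6}}$. This proves Proposition 2. ∎

### D. Counting the long steps

Fix a level and $r\ge10T$. A step from a calm target has length at most $T+1$. Among the targets within $T$ of a given station, at most one starts a step longer than $2T+1$, since the earlier of two such targets could step to the later. Thus each station accounts for at most one step longer than $r$.

For a station $\xi$, let $\xi_1$ be the next station in direction $-d$, at distance $g$. Call $\xi$ *perfect* if:

- $g\le s\sigma$;
- there is no bad site within $10s\sigma$;
- when $d=+$, every target within $10s\sigma$ has a neighbor within $T$ on its left.

Imperfect stations have density $O(s^{-1.7})$. Indeed, bad sites within $2\cdot10^4T$ of a site have probability $O(s^{-1.9})$. More distant bad sites are independent of it and contribute $O\big((b/s)\,\sigma s^{-0.9}\big)$. The condition on $g$ is controlled by (3), and the last condition by (L1).

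**Lemma 3.** *A target within $T$ of a perfect station starts a step whose length is within $4T$ of $g$.*

*Proof.* Write the argument for $d=-$; the other case is its mirror image. Let $a$ and $a_1$ be the targets given by (L4) at $\xi$ and $\xi_1$.

By Lemma 1(c), the walker escapes from $a$ to $\xi-90T$, and from $a_1$ to $\xi+2T$. By Lemma 1(b), all targets over $I=[\xi-90T,\xi_1-3T]$ are visited before $a_1$.

Let $z$ be the last of these to be visited. Then $x_z\ge x_a$. When $z$ is visited, it has no unvisited target within $89T$ on its left. So $z$ is not calm, and it lies within $T$ of $\xi$.

Let $c$ be the closest unvisited target on its left at that time. Then $z$ is an edge of $c$. If $c$ were within $5s\sigma$, property (E) with $D=2T$ and $D=10T$ would give two distinct stations within $25T$ of each other. This is excluded by perfection.

The step from $z$ therefore goes to the right. It lands beyond $I$ and is no longer than the step to $a_1$. ∎

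By (L2) and (3), perfect stations with $g>t$ have density $s^{-1}[e^{-t/s}+O(s^{-0.7})]$. Lemma 3 and the ergodic theorem now show that the number of steps longer than $r$, per unit length of strip, has upper and lower limits
$$s^{-1}\big[e^{-r/s}+O(s^{-0.7})\big].\tag9$$
These bounds are uniform over histories, apart from a bounded boundary zone.

### E. Proof of the theorem

Propositions 1 and 2 give an infinite sequence of levels, with alternating directions. Put $r_k=10T_k$. Then (1) holds. It remains to pass from densities in space to frequencies in time.

The first $n$ steps agree with the walk on a sufficiently large finite set. Our statements therefore apply to the right of the start, outside a bounded zone. By reflection they also apply to the left.

Take a level with $d=-$. Call a target $z\in B_i$ *regular* if $B_{i-5},\dots,B_{i+5}$ are unflawed. By (K) and (G), the walker travels from the gate sealing $B_{i-1}$ to the gate sealing $B_{i+1}$ without leaving the interval between them. By (K′), it visits $z$ on the way. Consequently:

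- $z$ is visited before the walker passes $x_z+2\Lambda$;
- the length of the step from $z$ is a function of the targets in a bounded window.

Since $\lambda\Lambda\ge1$, the Cauchy–Schwarz inequality bounds the proportion of irregular targets by $C\sqrt p$. This tends to zero along the levels.

By the ergodic theorem, the first property shows that the interval explored in $n$ steps has length $(1+o(1))n/\lambda$, and contains only $o(n)$ unvisited targets. The second shows that, for each such level, all limit points of $F_n(r)$ lie within $C\sqrt p$ of a nonrandom number. Hence $F(r)$ exists. Dividing (9) by $\lambda$ gives (2).

Only Proposition 1 used the smallness of $\lambda$, so the conclusions hold whenever a level exists. A level produced by Proposition 2 satisfies the inequalities in (L1), (L2) and (L5) strictly. The probabilities involved concern bounded windows and are continuous in $\lambda$. Conditions (L3) and (L4) do not depend on $\lambda$. The same rule therefore defines a level for all nearby $\lambda$. ∎

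## V. Final remarks and conclusion

In a sufficiently narrow strip the step lengths have a limiting distribution, and it is neither a single exponential nor a power law. It consists of infinitely many exponential families, produced by sweeps in alternating directions.

The second family has scale $s_1=\exp[(\kappa+o(1))\ln^2(1/\lambda)]$ as $\lambda\to0$. This outgrows every power of $1/\lambda$, which accounts for simulations of narrow strips seeing only the first family. The widely separated scales also resemble the outliers reported in [6], although their ratios are not constant.

The result has two limitations. First, Eq. (2) gives the asymptotic value of $F$ for $r_k\le r\le(\tfrac12-\varepsilon)s_k\ln s_k$, but only bounds in the remaining windows up to $r_{k+1}=s_k^{1+o(1)}$. Second, $\lambda_0$ is very small, and we have not verified the finite-size criterion at the intermediate widths $2<L/\ell_0<30$ simulated in [5]. Whether the cascade occurs at every width remains open.
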